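# A short proof that policy iteration computes probabilistic bisimilarity distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci, Bacci, Larsen, Mardare, Tang and van Breugel proved that a policy iteration algorithm computes the bisimilarity distances of a probabilistic automaton exactly, even without discounting. We derive their theorem from one linear identity, for all discount factors at once and for any order of the algorithm's moves. We also give short proofs of their game characterisation and of their bound for linear-time properties. The latter proof avoids a faulty step in the published argument.

## 1. Previous results and what is new

Bacci et al. [1] prove three results about the distance of Deng et al. [2].

- **Main theorem.** Simple policy iteration, with an extra step based on Fu's self-closed relations [3], terminates and computes the undiscounted distance [1, Theorem 6.13]. With discounting, the extra step is unnecessary [1, Theorem 6.6].
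- The distance is the value of a simple stochastic game [1, Theorem 4.6]. This is a variant of a result of van Breugel and Worrell [4].
- The undiscounted distance bounds differences in the probabilities of linear-time properties [1, Theorems 7.1 and 7.4]. This extends a result of Chen, van Breugel and Worrell for Markov chains [5].

The difficulty in the main theorem is that the undiscounted distance is the least of possibly many fixed points, and policy iteration can stall at another one. I know three treatments of this difficulty.

1. Following Fu, [1] gives two separate analyses of the Hausdorff and Kantorovich liftings. One lowers a fixed point on a self-closed relation (Lemma 6.11). The other shows that the pairs of largest error form a self-closed relation (Lemma 6.12). Discounting needs a third argument, using a Lipschitz estimate and Banach's theorem.
2. Baldan, Eggert, König and Padoan [6, 7] recover the method from a general theory of nonexpansive maps over MV-chains. The theory uses Galois connections and a compositional calculus of approximations.
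3. Adjé, Gaubert and Goubault [8] had earlier treated a related algorithm for monotone nonexpansive piecewise affine maps. They use semidifferentials and a nonexpansive retraction onto the fixed point set.

The last two treatments cover more operators than this paper does. A recent preprint [9] also studies undiscounted bisimulation metrics through games. I could not consult its text and make no comparison with it.

**What is new.** The contribution is the proof. The set of largest error and the idea of lowering by a constant come from [1, 3], and termination by strict descent is standard. The simplifications are these.

- One identity, (6) below, replaces all three arguments of treatment 1. It shows that Fu's condition on a coupling is *equivalent* to a pre-fixed point inequality for that same coupling. The two lemmas become the two directions of this equivalence, and the discounted case is the case where neither side can hold. None of the machinery of treatments 2 and 3 is used.
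- The argument needs only pre-fixed points. The nested loops of [1] therefore play no role, and the theorem holds for moves made in any order.
- The game characterisation follows by substitution. The nonexpansiveness estimate, closure-ordinal theorem and induction on iterates used in [1] are not needed.
- The linear-time bound follows from one coupled process. It needs no coupling structures, no Hausdorff duality and no theory of optimal reachability.

The main proof uses only two outside facts. A linear function on a polytope attains its minimum at a vertex. Also, by the Knaster–Tarski theorem [10], a monotone self-map $F$ of $[0,1]^X$ has a least fixed point $\operatorname{lfp}F$, and

$$Fe\le e\quad\Longrightarrow\quad \operatorname{lfp}F\le Fe\le e. \tag{1}$$

## 2. Definitions and statement

### The distance

A *probabilistic automaton* has a finite set $S$ of states and a labelling $\ell:S\to L$ with $L$ finite. Each state $s$ has a finite nonempty set $\delta(s)$ of probability distributions on $S$. Fix a discount factor $\lambda\in(0,1]$ and put

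$$X=S\times S,\qquad B=\{(s,t):\ell(s)\ne\ell(t)\}.$$

The letters $d,e$ denote elements of $[0,1]^X$, ordered pointwise. We write $e\prec d$ if $e\le d$ and $e\ne d$. For a distribution $\omega$ on $X$, let $\langle\omega,e\rangle=\sum_y\omega(y)e(y)$.

Let $\Omega(\mu,\nu)$ be the polytope of *couplings* of $\mu$ and $\nu$, that is, distributions on $X$ with these marginals. Put

$$K_e(\mu,\nu)=\min_{\omega\in\Omega(\mu,\nu)}\langle\omega,e\rangle .$$

Define $\Delta e=1$ on $B$, and elsewhere

$$\Delta e(s,t)=\lambda\max\Big\{\max_{\mu\in\delta(s)}\min_{\nu\in\delta(t)}K_e(\mu,\nu),\ \max_{\nu\in\delta(t)}\min_{\mu\in\delta(s)}K_e(\mu,\nu)\Big\}.$$

The map $\Delta$ is monotone. The *bisimilarity distance* is $d^*=\operatorname{lfp}\Delta$. Call $e$ *pre-fixed* if $\Delta e\le e$.

We use the usual language of bisimulation games. A *challenge* at $x=(s,t)\notin B$ is either a left transition $\mu\in\delta(s)$ or a right transition $\nu\in\delta(t)$. A *reply* consists in choosing a transition on the other side and a coupling $\omega\in\Omega(\mu,\nu)$ of the two. We identify the reply with $\omega$. The *cost* of a challenge $a$ is

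$$c_e(a)=\min\{\lambda\langle\omega,e\rangle:\omega\text{ is a reply to }a\}.$$

Then $\Delta e(x)=\max_a c_e(a)$. So $e$ is pre-fixed exactly when $e=1$ on $B$ and every challenge at every $x\notin B$ has a reply with

$$\lambda\langle\omega,e\rangle\le e(x). \tag{2}$$

### Policies

A *set-coupling* at $x=(s,t)$ is a relation $R\subseteq\delta(s)\times\delta(t)$ that projects onto both factors. For $x\notin B$ we have Mémoli's formula [11]:

$$\Delta e(x)=\min_R\ \max_{(\mu,\nu)\in R}\lambda K_e(\mu,\nu). \tag{3}$$

Indeed, every challenge $a$ occurs in some pair $(\mu,\nu)\in R$, and $c_e(a)\le\lambda K_e(\mu,\nu)$. This gives "$\le$". Pairing each challenge with a cheapest partner gives an $R$ with equality.

A *policy* $C=(f,\rho)$ chooses a vertex $f(\mu,\nu)$ of $\Omega(\mu,\nu)$ for every pair of distributions occurring in the automaton, and a set-coupling $\rho(x)$ for every $x$. These are the vertex coupling structures of [1], and there are finitely many of them. Define $\Gamma_Ce=1$ on $B$, and elsewhere

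$$\Gamma_Ce(x)=\max_{(\mu,\nu)\in\rho(x)}\lambda\langle f(\mu,\nu),e\rangle .$$

This map is monotone. The *value* of $C$ is $\gamma_C=\operatorname{lfp}\Gamma_C$.

Call $f$ *$e$-optimal* if each $f(\mu,\nu)$ attains $K_e(\mu,\nu)$. Call $\rho(x)$ *$e$-optimal* if it attains the minimum in (3). Such choices always exist, and (3) gives

$$\Delta e\le\Gamma_Ce,\quad\text{with equality at }x\text{ if }f\text{ and }\rho(x)\text{ are }e\text{-optimal}. \tag{4}$$

In particular, every value $\gamma_C$ is pre-fixed.

### Self-closed sets

Let $d$ be pre-fixed. The *slack* of a challenge $a$ at $x$ is $d(x)-c_d(a)\ge0$. The challenge is *tight* if its slack is zero.

A set $M\subseteq X\setminus B$ is *self-closed for $d$* if $d>0$ on $M$ and every tight challenge at every $x\in M$ has a reply with

$$\lambda\langle\omega,d\rangle=d(x)\quad\text{and}\quad\lambda\,\omega(M)=1. \tag{5}$$

When $\lambda=1$ and $\Delta d=d$, this is Fu's notion as given in [1, Definition 6.7]. Unions of self-closed sets are self-closed, so there is a largest one.

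For a nonempty self-closed $M$, let $\theta>0$ be the least of the values of $d$ on $M$ and the positive slacks of challenges at points of $M$. Put

$$d_M=d-\theta\,\mathbf 1_M\in[0,1]^X.$$

This is the function constructed in the proof of [1, Lemma 6.11].

### The algorithms

There are two kinds of move from a policy $C=(f,\rho)$ with value $d=\gamma_C$.

- **Switch.** Choose $x$ with $\Delta d(x)<d(x)$. Replace $f$ and $\rho(x)$ by $d$-optimal choices, and keep the rest of $\rho$.
- **Shift.** Choose a nonempty set $M$ that is self-closed for $d$. Replace $C$ by any policy $D$ with $\Gamma_Dd_M=\Delta d_M$. Such a policy exists by (4).

Both algorithms of [1] start from an arbitrary policy and return the value of the last one. *Algorithm 1*, for $\lambda<1$, switches as long as it can. *Algorithm 2*, for $\lambda=1$, switches whenever it can and otherwise shifts on the largest self-closed set. It stops when neither move is available.

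**Theorem 1.** *Let $\lambda\in(0,1]$. Every sequence of switches and shifts is finite. If no shift is available at $C$, then $\gamma_C=d^*$. In particular, Algorithms 1 and 2 terminate and return $d^*$, for every initial policy and every way of making their choices.*

## 3. Proof of the main theorem

If $m=\max_X(d-e)$ is positive, call $\{x:d(x)-e(x)=m\}$ the *peak* of $d-e$.

**Lemma.** *Let $d$ be pre-fixed. A nonempty set $M$ is self-closed for $d$ if and only if it is the peak of $d-e$ for some pre-fixed $e$. In that case one can take $e=d_M$.*

*Proof.* First let $e$ be any function such that $d-e$ has peak $M$ and maximum $m>0$. Let $\omega$ be a reply to a tight challenge at $x\in M\setminus B$. Since $d(x)-e(x)=m$,

$$\lambda\langle\omega,e\rangle-e(x)=\big[\lambda\langle\omega,d\rangle-d(x)\big]+\big[m-\lambda\langle\omega,d-e\rangle\big]. \tag{6}$$

The first bracket is nonnegative because the challenge is tight. The second is nonnegative because $\lambda\langle\omega,d-e\rangle\le\lambda m\le m$. It vanishes exactly when $\lambda=1$ and $\omega(M)=1$. The left side is at most zero exactly when both brackets vanish. Hence

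$$\omega\text{ satisfies (2)}\iff\omega\text{ satisfies (5)}. \tag{7}$$

Suppose that $e$ is pre-fixed. On $M$ we have $0\le e<d\le1$. Thus $d>0$ on $M$, and $M$ avoids $B$, where $e=1$. By (7), $M$ is self-closed.

Conversely, let $M$ be self-closed and put $e=d_M$. Then $d-e$ has peak $M$, and $e=d=1$ on $B$. By (7), each tight challenge at a point of $M$ has a reply satisfying (2). Any other challenge $a$, at a point $x$, has slack at least $\theta\mathbf 1_M(x)$. Therefore

$$c_e(a)\le c_d(a)\le d(x)-\theta\mathbf 1_M(x)=e(x).$$

So $e$ is pre-fixed. ∎

*Proof of Theorem 1.* Consider a move from $C$ to $D$, and let $d=\gamma_C$.

- For a switch at $x$, put $e=d$. By (4), $\Gamma_Dd(x)=\Delta d(x)<d(x)$. At every other point the set-coupling is unchanged and the new $f$ is $d$-optimal, so $\Gamma_Dd\le\Gamma_Cd=d$ there.
- For a shift on $M$, put $e=d_M$. By the lemma, $\Gamma_De=\Delta e\le e\prec d$.

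In both cases $\Gamma_De\le e$ and $\Gamma_De\prec d$. So (1) gives $\gamma_D\prec\gamma_C$. No policy can recur, and hence every sequence of moves is finite.

Suppose no shift is available at $C$. Since $d=\gamma_C$ is pre-fixed, $d^*\le d$. If $d\ne d^*$, the lemma makes the peak of $d-d^*$ a nonempty self-closed set, a contradiction. So $d=d^*$.

Finally, both algorithms stop only when no shift is available. For Algorithm 2 this is the stopping rule. When Algorithm 1 stops we have $\Delta d=d$, so every $x\notin B$ has a tight challenge. No reply satisfies (5) when $\lambda<1$, so no nonempty set is self-closed. ∎

**Remarks.** The proof does not depend on the following observations.

1. Shifts alone compute $d^*$, so a single loop suffices. If a switch is available at $x$, then $x$ has no tight challenge and $\{x\}$ is self-closed.
2. The formula $d^*=\min_C\gamma_C$ of [1, Section 5] follows from Theorem 1.
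3. For rational data, each move takes polynomial time. By (1), $\gamma_C$ minimises $\sum_xe(x)$ subject to $0\le e\le1$ and $\Gamma_Ce\le e$, which is a linear program. Optimal couplings solve transportation problems, and the proof of (3) constructs optimal set-couplings. To find the largest self-closed set, start from $\{x\notin B:d(x)>0\}$ and repeatedly delete a point that violates the definition. Each test of (5) is a linear feasibility problem for each partner transition. Since (5) is preserved when $M$ grows, no point of a self-closed set is ever deleted.

## 4. The game characterisation

The game of [1, Definition 4.5] is played as follows.

- At $x\in X\setminus B$, Min moves to a set-coupling $R$ at $x$.
- At $R$, Max moves to a pair $(\mu,\nu)\in R$.
- At $(\mu,\nu)$, Min moves to a vertex $\omega$ of $\Omega(\mu,\nu)$.
- From $\omega$, play moves to $y\in X$ with probability $\lambda\omega(y)$, and to a sink $\bot$ with probability $1-\lambda$.

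The points of $B$ are sinks, and Max wins if play reaches one of them. The value $\phi$ gives Max's winning probability under optimal play.

We use the same standard fact as [1] (see [12] and [13, Sections 2.2–2.3]). The value of a finite simple stochastic game is the least $[0,1]$-valued solution of its Bellman equations. These equations prescribe $1$ at Max's winning sinks and $0$ at the other sinks. At Max, Min and random vertices they prescribe, respectively, the maximum, minimum and expectation over successors.

**Theorem 2.** *For every $\lambda\in(0,1]$, $\phi|_X=d^*$.*

*Proof.* Each $e\in[0,1]^X$ has a unique extension $u$ satisfying the Bellman equations outside $X$:

$$u(\bot)=0,\quad u(\omega)=\lambda\langle\omega,e\rangle,\quad u(\mu,\nu)=\lambda K_e(\mu,\nu),\quad u(R)=\max_{(\mu,\nu)\in R}\lambda K_e(\mu,\nu).$$

By (3), the equations on $X$ then say $e=\Delta e$. So restriction to $X$ is a monotone map from the solutions of the Bellman equations onto the fixed points of $\Delta$. A monotone surjection sends the least element to the least element. ∎

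## 5. Linear-time properties

Let $\lambda=1$. A *scheduler* $\pi$ assigns to each history $s_0\dots s_n$ a distribution in the convex hull $\operatorname{conv}\delta(s_n)$, from which the next state is drawn. Let $P_s^\pi$ be the law of the resulting infinite sequence of labels, starting from $s$. For measurable $E\subseteq L^{\mathbb N}$, put

$$\operatorname{Max}_s(E)=\sup_\pi P^\pi_s(E),\qquad\operatorname{Min}_s(E)=\inf_\pi P_s^\pi(E).$$

**Theorem 3.** *Let $s,t\in S$. For every scheduler $\pi$ there is a scheduler $\pi'$, and for every $\pi'$ there is a $\pi$, such that*

$$|P_s^\pi(E)-P_t^{\pi'}(E)|\le d^*(s,t)\quad\text{for all measurable }E.$$

*Consequently, $|\operatorname{Max}_s(E)-\operatorname{Max}_t(E)|$ and $|\operatorname{Min}_s(E)-\operatorname{Min}_t(E)|$ are at most $d^*(s,t)$.*

As in [1, 5], we couple two runs and bound the probability that their labels ever differ. Here the second run simply replies to the first.

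*Proof.* For each $x=(u,v)\in X$ and $\mu\in\delta(u)$, choose a coupling $\omega_{x,\mu}$ of $\mu$ with some member of $\delta(v)$ such that $\langle\omega_{x,\mu},d^*\rangle\le d^*(x)$. Outside $B$ this is possible by (2). On $B$ any coupling will do, because $d^*(x)=1$.

Given $\pi$, write each $\pi(h)$ as a convex combination $\sum_\mu\alpha_h(\mu)\mu$ of the transitions of the last state of $h$. Define a process $Z_n=(U_n,V_n)$ with $Z_0=(s,t)$ by drawing $Z_{n+1}$ from

$$\sum_{\mu\in\delta(U_n)}\alpha_{U_0\dots U_n}(\mu)\;\omega_{Z_n,\mu}.$$

Conditionally on $Z_0,\dots,Z_n$:

- (a) $U_{n+1}$ has law $\pi(U_0\dots U_n)$;
- (b) the law of $V_{n+1}$ lies in $\operatorname{conv}\delta(V_n)$;
- (c) the expectation of $d^*(Z_{n+1})$ is at most $d^*(Z_n)$.

By (a), $U$ is a run from $s$ under $\pi$.

Let $\pi'(h)$ be the law of $V_{n+1}$ given only that $V_0\dots V_n=h$. On histories of probability zero, use any available transition. By (b) and convexity, $\pi'$ is a scheduler. By the chain rule, $V$ is a run from $t$ under $\pi'$.

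Let $T$ be the first time $Z$ visits $B$. The event $\{T>n\}$ is determined by $Z_0,\dots,Z_n$, so (c) shows that $\mathbb E\,d^*(Z_{\min(n,T)})$ is nonincreasing in $n$. Since $d^*\ge0$ everywhere and $d^*=1$ on $B$,

$$\Pr(T\le n)\le\mathbb E\,d^*(Z_{\min(n,T)})\le d^*(s,t).$$

The two label sequences agree when $T=\infty$. Hence

$$|P_s^\pi(E)-P_t^{\pi'}(E)|\le\Pr(T<\infty)\le d^*(s,t).$$

Using right challenges instead constructs $\pi$ from $\pi'$. Taking suprema and infima gives the last assertion. ∎

**Remark.** The proof of [1, Lemma 7.3] combines two arbitrary schedulers, with weights $\alpha$ and $\beta$. It gives a pair $(\mu,\nu)$ weight $\alpha_\mu\beta_\nu$ if the pair lies in a fixed set-coupling, and weight zero otherwise. It then asserts that these weights have marginals $\alpha$ and $\beta$. This fails for the set-coupling $\{(\mu_1,\nu_1),(\mu_2,\nu_2)\}$ with $\alpha$ and $\beta$ uniform, where the total weight is $1/2$. Constructing $\pi'$ from $\pi$ avoids that step.
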